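\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{qst}[thm]{Question}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\RR}{\mathcal R}
\newcommand{\Se}{\mathcal S}
\newcommand{\vv}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\G}{\mathfrak g}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gp}{\mathfrak p}
\newcommand{\gu}{\mathfrak u}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\J}{J_\infty}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Com}{Com}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
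\DeclareMathOperator{\Sym}{Sym}

\title{Howe Pairs in $\beta\gamma$-Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite-dimensional module $V$ over a semisimple Lie algebra $\G$ gives an affine subalgebra $\Theta$ of the $\beta\gamma$-system $\Se(V)$. Lian and Linshaw asked when $\Theta$ and its commutant form a Howe pair, and proved that they do for the adjoint module of $sl_2$. We prove this whenever the level is below the critical level. For simple $\G$ we answer the question for all pairs $(\G,V)$ outside an explicit list of $23$. In particular, the answer is complete in type $A$ and in rank at least $8$. Outside the list, the Howe property fails in exactly three infinite families. One of them settles a case left open by Linshaw and Song.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A subalgebra $\A$ of a vertex algebra $\vv$ determines a second subalgebra $\Com(\A,\vv)$, which consists of the fields having regular OPE with all of $\A$ \cite{FZ}. Taking the commutant twice gives an algebra containing $\A$. If nothing is added, $\A$ and its commutant are said to form a \emph{Howe pair}. When $\A$ is generated by the currents of a Lie algebra $\G$, its commutant is the space of $\G[t]$-invariants. The Howe property is then a chiral counterpart of the double centralizer problem for invariant differential operators \cite{Kn}.

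\subsection{Howe pairs}
Let $\G$ be a complex semisimple Lie algebra and $V$ a finite-dimensional $\G$-module. The $\beta\gamma$-system $\Se=\Se(V)$ contains currents $\theta^u$, $u\in\G$, at level $-\tr_V(uv)$. Let $\Theta$ be the subalgebra they generate, and put
$$\C=\Com(\Theta,\Se),\qquad \D=\Com(\C,\Se).$$
We say that $(\G,V)$ \emph{has the Howe property} if $\D=\Theta$.

\begin{qst}[{\cite[Question 1.2]{LL}}]
Which pairs $(\G,V)$ have the Howe property?
\end{qst}

For simple $\G$ we normalize the invariant form so that long roots have square length $2$. The level is then an integer $k$, and $-k$ is the Dynkin index of $V$. The critical level is $-h^\vee$.

\subsection{Earlier work}
Lian and Linshaw \cite{LL} proved the Howe property for the adjoint module of $sl_2$, using Gr\"obner bases. Linshaw, Schwarz and Song \cite{LSS}, and later Linshaw and Song \cite{LS1,LS2}, studied sums of standard modules of the classical Lie algebras through the invariant theory of arc spaces. Their results give the Howe property for $(so_n,a\CC^n)$, and for $(sl_n,a\CC^n)$ when $n\ge 2a+1$. We use both facts. The range $a<n\le 2a$ is left open in the introduction of \cite{LS1}. Its first case, $(sl_2,\CC^2)$, is known to fail \cite{AP,C}; see \cite{ADS} for a recent study of this example.

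\subsection{Statement of main results}
\begin{thm}\label{main1}
Let $\G$ be semisimple, and suppose that on every simple ideal the level is less than $-h^\vee$. Then $(\G,V)$ has the Howe property, and $\Theta$ is the universal affine vertex algebra.
\end{thm}

The adjoint module has level $-2h^\vee$, so the theorem of \cite{LL} holds for every semisimple Lie algebra.

The Howe property is unaffected by adding trivial summands to $V$, dualizing summands, or twisting by an automorphism of $\G$. We call pairs related in this way \emph{equivalent}. In the following table of $23$ pairs, $v$ is the vector module and $s,s'$ are spin modules. Other modules are named by their dimensions; for $sp_6$, $\mathbf{14}$ is the summand of $\Lambda^2\CC^6$.
\begin{equation}\label{table}
\begin{array}{l|l||l|l}
so_7 & s,\ 2s,\ s+v & sp_4 & \mathbf 4+\mathbf 5\\
so_8 & s+v,\ s+2v,\ s+s'+v & sp_6 & \mathbf{14}\\
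so_9 & s,\ s+v & G_2 & \mathbf 7,\ \mathbf 7+\mathbf 7\\
so_{10} & s,\ s+v,\ s+2v,\ 2s & F_4 & \mathbf{26}\\
so_{11} & s & E_6 & \mathbf{27},\ \mathbf{27}+\mathbf{27}\\
so_{12} & s,\ s+v & E_7 & \mathbf{56}
\end{array}
\end{equation}

\begin{thm}\label{main2}
Let $\G$ be simple, and suppose that $(\G,V)$ is not equivalent to a pair in \eqref{table}. This is automatic if $\G$ is of type $A$ or has rank at least $8$. Then the Howe property fails if and only if $(\G,V)$ is equivalent to one of the following:
\begin{enumerate}
\item $(sl_n,\ a\CC^n)$ with $n/2\le a\le n-1$;
\item $(sl_n,\ \Lambda^2\CC^n\oplus\CC^n)$ with $n\ge4$;
\item $(sp_{2n},\ a\CC^{2n})$ with $n\ge2$ and $1\le a\le n$.
\end{enumerate}
\end{thm}

Case (1) answers the question of Linshaw and Song.

\begin{cor}\label{corLS}
For $a<n\le 2a$, the coset $\Se(\CC^n\otimes\CC^a)^{gl_a[t]}$ is strictly larger than the image of $V^{-a}(sl_n)$.
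\end{cor}

\subsection{Outline of proof}
At a noncritical level, $\D$ is a conformal extension of $\Theta$ \cite{FZ}. Comparing conformal weights with Casimir eigenvalues, as is customary for conformal embeddings (see \cite{AKMPP}), then gives Theorem \ref{main1} without any knowledge of $\C$.

Most of the work concerns the remaining levels $k\ge -h^\vee$. At the critical level we use a theorem of Frenkel and Gaitsgory to reduce to finite-dimensional invariant theory. Above it, the three failing families need separate arguments. We use a relation among minors for (1), an identity for $q$-Whittaker polynomials for (2), and a deformation of the level for (3). Finally, we prove the Howe property for $(sl_n,\Lambda^2\CC^n)$ by Drinfeld--Sokolov reduction and screening operators, in the manner of Feigin and Frenkel \cite{F}.

\subsection{Related questions}
We do not decide the pairs in \eqref{table}. For non-simple $\G$ we prove nothing beyond Theorem \ref{main1}. Nine of the pairs in \eqref{table} are at the critical level, and Proposition \ref{crit} gives a finite-dimensional sufficient condition for them. We also do not address the finite generation of $\C$, which is Question 1.1 of \cite{LL}.

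\section{Vertex algebras}
We write $a(z)=\sum a_{(m)}z^{-m-1}$, and $L_m=L_{(m+1)}$ for a Virasoro vector $L$. The universal affine vertex algebra is $V^k(\G)$. For a dominant weight $\lambda$, the Weyl module $V_\lambda$ is induced from the irreducible $\G$-module $E_\lambda$. A vector is \emph{singular} if it is killed by $t\G[t]$. We let $G$ be the simply connected group with Lie algebra $\G$.

\subsection{$\beta\gamma$-systems}
A symplectic vector space $M$ defines a vertex algebra $\Se[M]$. It is freely generated by the linear functions on $M$, with OPE given by their Poisson brackets. We have $\Se[M\oplus M']=\Se[M]\otimes\Se[M']$. If $\G$ acts on $M$, the currents $\theta^u$ are the normally ordered components of the moment map $\mu:M\to\G^*$.

By definition $\Se(V)=\Se[M]$ for $M=V\oplus V^*$, which is unchanged when a summand of $V$ is dualized. A trivial summand adds to $\C$ a tensor factor with trivial center, so it does not change $\D$.

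\subsection{Conformal structure}
We use the Virasoro vector $L$ for which all generators have weight $\frac12$. The weight spaces are then finite-dimensional, and $\Se_0=\CC$.

Suppose that the level is noncritical on every simple ideal. Let $L^\Theta$ be the Sugawara vector, and put $\LL=L-L^\Theta$. Then $\LL\in\C$, and $\LL_{-1}=\partial$ on $\C$. On singular vectors of type $E_\lambda$, the operator $L^\Theta_0$ acts by
\begin{equation}\label{h}
h_\lambda=\sum_i\frac{(\lambda_i,\lambda_i+2\rho_i)}{2(k_i+h_i^\vee)},
\end{equation}
where the sum runs over the simple ideals.

\subsection{The commutant construction}
\begin{lem}[\cite{FZ}]\label{ker}
At a noncritical level, $\D=\ker\LL_{-1}$, and $L_0=L_0^\Theta$ on $\D$.
\end{lem}
\begin{proof}
Since $\LL\in\C$, both $\LL_{-1}$ and $\LL_0$ kill $\D$. Conversely, let $\LL_{-1}v=0$ and $c\in\C$. Then $\LL_{-1}c_{(m+1)}v=-(m+1)c_{(m)}v$. Descending induction gives $c_{(m)}v=0$ for all $m\ge0$.
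\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Suppose that $\D/\Theta\ne0$. Its lowest weight $w$ is positive, since $\Se_0\subset\Theta$. The lowest weight space consists of singular vectors, so $w=h_\lambda$ for some $\lambda$ by Lemma \ref{ker}. But every term of \eqref{h} is nonpositive, a contradiction.

The same argument applies to the lowest weight space of a proper graded ideal of $V^k(\G)$. It gives the well-known fact that $V^k(\G)$ is simple below the critical level. Hence $\Theta\cong V^k(\G)$.
\end{proof}

We will use three sources of elements of $\C$, at any level.
\begin{itemize}
\item[(C1)] The currents of the centralizer of $\G$ in $sp(M)$. These include the Euler field $\sum:\!\beta^i\gamma^i\!:$ of each summand of $V$. Eigenvalues of the zero modes of Euler fields are called \emph{charges}.
\item[(C2)] The invariant polynomials in a $\G$-stable space of mutually commuting generators.
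\item[(C3)] The vector $\LL$ of any symplectic summand of $M$ whose level is noncritical.
\end{itemize}

\section{Symbols}
\subsection{The filtration}
Let $F^p\Se$ be the span of the Wick monomials containing at least $p$ derivatives. This is Li's filtration \cite{Li}. On each weight space it is finite, and it is a reindexing of the filtration used in \cite{LL}. The associated graded algebra is the ring $\CC[\J M]$ of functions on the arc space of $M$, which is a domain. We write $\sigma(v)$ for the symbol of $v\neq0$.

The operators $\theta^u_{(m)}$, $m\ge0$, induce the natural action of $\G[t]$ on $\CC[\J M]$. More generally, suppose that $\sigma(c)=\phi\in\CC[M]$. Up to sign, $c_{(m)}$ then induces the vector field $x(t)\mapsto t^mH_\phi(x(t))$, where $H_\phi$ is the Hamiltonian vector field of $\phi$.

Let $\F$ be the image of $\C$ in $\Se/F^1\Se=\CC[M]$. It is a Poisson subalgebra of $\CC[M]^G$.

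\subsection{A strategy at the critical level}
Let $\G$ be simple and $k=-h^\vee$. We need two facts about the center $\mathfrak z$ of $V^k(\G)$.
\begin{itemize}
\item We have $\gr\mathfrak z=\CC[\J(\G^*\git G)]$ (Feigin--Frenkel; see \cite{F}).
\item A $G[[t]]$-integrable module of critical level on which $z_{(m)}=0$ for all $z\in\mathfrak z$ and $m\ge0$ is generated by its $\G[t]$-invariants \cite[Theorem 6.3]{FG}.
\end{itemize}
Let $\psi:M\to\G^*\git G$ be induced by $\mu$, and let $\mathfrak c$ be the closure of its image.

\begin{prop}\label{crit}
Let $k=-h^\vee$, and assume the following.
\begin{itemize}
\item[(a)] $\CC[M]^G$ is algebraic over $\F$.
\item[(b)] $\mathfrak c$ is smooth, $\psi:M\to\mathfrak c$ has a section $s$, and $\mu(M)$ contains a regular element.
\end{itemize}
Then $\D=\Theta$.
\end{prop}
\begin{proof}
The image of $\mathfrak z$ lies in $\C$, so the second fact applies to $\D$. It therefore suffices to prove that $\D\cap\C\subset\Theta$. Let $z\in\D\cap\C$ be homogeneous, and put $P=\sigma(z)$. Then $P$ is killed by $\G[t]$ and by the fields $t^mH_\phi$, for $\phi\in\F$ and $m\geq0$.

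As $G$ is semisimple, $\CC(M)^G$ is the fraction field of $\CC[M]^G$. By (a) and Rosenlicht's theorem, at a generic $x\in M$ the $d\phi$ span the annihilator of $\G x$. Hence the $H_\phi$ span $(\G x)^\perp=\ker d\mu_x$. Since $\mu(x)$ is regular, $\ker d\psi_x=\G x+\ker d\mu_x$. So $P$ is killed by $\ker d(\J\psi)$ at generic arcs. By continuity, the same holds at every arc whose origin is a point where $\psi:M\to\mathfrak c$ is submersive.

The map $\psi$ is submersive along $s(\mathfrak c)$. Working on a jet scheme of finite order, we get $P=P\circ\J s\circ\J\psi$ on an analytic open set, and hence everywhere. Thus $P$ is pulled back from $\J(\G^*\git G)$. By the first fact, $P$ is the symbol of the image of an element of $\mathfrak z$. Subtract this image from $z$ and repeat. The process stops because the filtration is finite in each weight.
\end{proof}

\section{The computation of $\D$}
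\subsection{Reduction to a list}
By Theorem \ref{main1}, we need only consider modules of index at most $h^\vee$. The index is additive. From the standard tables \cite{MP}, the nontrivial irreducible modules with this property are as follows, up to duals, with indices in parentheses.
\begin{itemize}
\item For $sl_n$ ($h^\vee=n$): $\CC^n$ $(1)$, $\Lambda^2\CC^n$ $(n-2)$, and $\Lambda^3\CC^6$ $(6)$.
\item For $sp_{2n}$ ($h^\vee=n+1$): $\CC^{2n}$ $(1)$, and the summands $\mathbf 5$ $(2)$ and $\mathbf{14}$ $(4)$ of $\Lambda^2\CC^{2n}$ for $n=2,3$.
\item For $so_n$, $n\ge7$ ($h^\vee=n-2$): $\CC^n$ $(2)$, and the spin modules for $n=7,\dots,12$ $(2,2,4,4,8,8)$.
\item For $G_2,F_4,E_6,E_7$ ($h^\vee=4,9,12,18$): $\mathbf 7$ $(2)$, $\mathbf{26}$ $(6)$, $\mathbf{27}$ $(6)$, $\mathbf{56}$ $(12)$.
\end{itemize}
Every nonzero sum of these with index at most $h^\vee$ is equivalent to a pair in \eqref{table} or to a pair treated in Propositions \ref{so}--\ref{critcases}, \ref{wedge1} and \ref{wedge}. Here we use $sp_4=so_5$ and $sl_4=so_6$. These propositions therefore prove Theorem \ref{main2}.

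\subsection{Sums of standard modules}
\begin{prop}[Linshaw--Song]\label{so}
The Howe property holds for $(so_n,a\CC^n)$ with $n\ge5$, and for $(sl_n,a\CC^n)$ with $2a<n$.
\end{prop}
\begin{proof}
In the first case $\D\subset\Se^{sp_{2a}[t]}$ by (C1). By \cite{LS2}, the $sp_{2a}[t]$-invariants in $\CC[\J M]$ are generated by the components of $\mu$ and their derivatives. Induction on the filtration gives $\Se^{sp_{2a}[t]}=\Theta$. In the second case $\D\subset\Se^{gl_a[t]}$, and $\Se^{gl_a[t]}=\Theta$ for $n\ge 2a+1$ by \cite{LS1}.
\end{proof}

The dual pairs $sl_n\oplus gl_a$ and $sp_{2n}\oplus so_{2a}$ embed conformally in $\Se$ at noncritical levels (see \cite[Section 2]{LS1}). Thus $\LL$ is the Sugawara vector of $gl_a$ or $so_{2a}$, and Lemma \ref{ker} gives
\begin{equation}\label{dual}
\D=\Se^{gl_a[t]}\quad\text{or}\quad\D=\Se^{so_{2a}[t]},\qquad\text{respectively.}
\end{equation}
In particular, Corollary \ref{corLS} is equivalent to the next statement.

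\begin{prop}\label{sl}
The Howe property fails for $(sl_n,a\CC^n)$ if $n/2\le a<n$.
\end{prop}
\begin{proof}
Regard $\gamma$ and $\beta$ as $n\times a$ matrices. Choose $a$-element subsets $I,K$ with $I\cup K=\{1,\dots,n\}$. Let $\Delta_I$ and $\Delta^*_K$ be the corresponding maximal minors of $\gamma$ and $\beta$. The element
$$u=\ :(\partial\Delta_I)\Delta_K^*:$$
is $sl_a[t]$-invariant and has charge $0$ and weight $a+1$. Its symbol is $(\partial\Delta_I)\Delta^*_K$.

Let $\HH$ be the Heisenberg algebra generated by the Euler field. By \eqref{dual}, the charge zero part of $\Se^{sl_a[t]}$ is $\HH\otimes\D$. Suppose that $\D=\Theta$. Then $u$ is a combination of ordered monomials in the $gl_n$-currents $X=\gamma\beta^T$ and their derivatives. We may take these monomials to have the same torus weight $\epsilon_I-\epsilon_K$ as $u$.

The monomials without derivatives define a polynomial $P(X)$ of degree $a+1$. Since $u\in F^1\Se$, this polynomial vanishes on matrices of rank at most $a$. It is therefore a combination of minors of size $a+1$. The weight of such a minor has at most $n-a-1$ positive entries, whereas $\epsilon_I-\epsilon_K$ has $n-a$. Hence $P=0$.

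It follows that $\sigma(u)$ is a polynomial in the entries of $X$ and $\partial X$. It is then invariant under $\gamma(t)\mapsto g(t)\gamma(t)$, $\beta(t)\mapsto g(t)^{-1}\beta(t)$ for $g\in\CC[[t]]^\times$. This is false for $(\partial\Delta_I)\Delta_K^*$.
\end{proof}

\begin{prop}\label{sp}
The Howe property fails for $(sp_{2n},a\CC^{2n})$ if $1\le a\le n$.
\end{prop}
\begin{proof}
Here $M=\CC^{2n}\otimes\CC^{2a}$, and the group $O_{2a}$ acts on $\Se$ and fixes $\Theta$. By \eqref{dual}, it is enough to find a nonzero $so_{2a}[t]$-invariant on which $O_{2a}$ acts by $\det$.

We first find one in $V^\ell(so_{2a+1})$, where the level $\ell$ refers to the form $\frac12\tr$. For irrational $\ell$, this algebra is a direct sum of Weyl modules over affine $so_{2a}$, or of Fock modules if $a=1$ (compare \cite{CL}). Comparing characters, its space of $so_{2a}$-singular vectors is isomorphic to
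$$\Sym\Big(\bigoplus_{m\ge1}\CC^{2a}t^{-m}\Big)$$
as a graded $O_{2a}$-module. This contains $\det$ in weight $1+2+\dots+2a$.

In a fixed weight, invariance under $so_{2a}[t]$ is a finite linear system whose coefficients are polynomial in $\ell$. The dimension of its solution space cannot drop under specialization. So a nonzero invariant of type $\det$ exists for \emph{every} $\ell$.

Now consider the homomorphism
$$V^{-2n}(so_{2a+1})\longrightarrow\Se[\CC^{2n}\otimes\CC^{2a+1}]=\Se\otimes\Se[\CC^{2n}].$$
The critical level of $so_{2a+1}$ is $1-2a>-2n$. So the source is simple and the map is injective. The map is $O_{2a}$-equivariant, and both $O_{2a}$ and $so_{2a}[t]$ act only on the first tensor factor. Hence $\Se$ contains the required invariant.
\end{proof}

\subsection{The critical level}
\begin{prop}\label{critcases}
The Howe property holds for $(sl_n,n\CC^n)$, for $(sp_{2n},(n+1)\CC^{2n})$, for $(sl_n,\Lambda^2\CC^n\oplus2\CC^n)$ with $n\ge4$, and for $(sl_6,\Lambda^3\CC^6)$.
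\end{prop}
\begin{proof}
We verify the hypotheses of Proposition \ref{crit}. For (a), it suffices that $\F$ determine a generic orbit up to finitely many choices. Note that $\F$ contains $\mu^*\CC[\G^*]^G$, because $\mathfrak z$ maps to $\C$. In the first three cases $\mathfrak c=\G^*\git G$, and we lift a slice of regular elements to $M$.

\smallskip
\emph{The case $n\CC^n$.} Here $M$ consists of pairs $(\gamma,\beta)$ of square matrices, and $\mu$ is the traceless part of $\gamma\beta$. By (C1) and (C2), $\F$ contains $\det\gamma$ and the entries of $\beta\gamma$, which gives (a). For (b), take $\gamma=1$ and let $\beta$ be a traceless companion matrix.

\smallskip
\emph{The case $(n+1)\CC^{2n}$.} The $so_{2n+2}$-currents generate $\CC[M]^G$, so (a) holds. The moment map is $\sum_i\gamma_i\beta_i\in\Sym^2\CC^{2n}\cong\G$. Fix the $\gamma_i$ to be a basis of a subspace containing a Lagrangian. Then $\mu$ is linear in $\beta$. For a suitable Borel subalgebra $\mathfrak b$, its image contains $\mathfrak b$ and all the negative simple root spaces. It therefore contains a Kostant slice, which gives (b).

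\smallskip
\emph{The case $\Lambda^2\CC^n\oplus2\CC^n$.} A point of $M$ consists of skew matrices $A,B$, columns $u_1,u_2$ and rows $w_1,w_2$. The moment map is the traceless part of $AB+u_1w_1+u_2w_2$. We call the invariants
$$N_j^{pq}=w_p(AB)^ju_q,\qquad b_j=u_1^TB(AB)^ju_2,\qquad a_j=w_1(AB)^jAw_2^T$$
\emph{strings}.

By (C1) and (C2), $\F$ contains $\tr AB$, $N_0^{pq}$, $a_0$ and $b_0$. It also contains $\mathrm{Pf}A$ if $n=2r$, and $A^r\wedge u_p$ and $B^r\wedge w_p$ if $n=2r+1$. Applying (C3) to $\Lambda^2\CC^n$ and to $\Lambda^2\CC^n\oplus\CC^n$ gives $\tr(AB)^2$ and $N_1^{11}$. Since $\F$ is $GL_2$-stable, it contains all $N_1^{pq}$.

Repeated brackets with $\tr(AB)^2$ give all $a_j$ and $b_j$. In the bracket of two strings, a contraction of $A$ with $B$ produces products of two shorter strings. Modulo such products, and up to nonzero scalars,
$$\{N_1^{12},N_j^{21}\}\equiv N^{11}_{j+1}-N^{22}_{j+1},\qquad \{b_0,a_j\}\equiv N^{11}_{j+1}+N_{j+1}^{22}.$$
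By induction and $GL_2$-stability, all strings lie in $\F$. The functions $\tr\mu^j$ then give all $\tr(AB)^j$.

For generic $(A,B)$, the matrix $AB$ has $r$ distinct nonzero eigenvalues, each on a plane. It also has a one-dimensional kernel if $n$ is odd. The stabilizer of $(A,B)$ is $SL_2^r$. The functions $\tr(AB)^j$, together with $\mathrm{Pf}A$ for even $n$, determine the orbit of $(A,B)$ up to finitely many choices. By Vandermonde's determinant, the strings determine the six $SL_2$-invariants of the components of $u_1,u_2,w_1,w_2$ in each plane. For odd $n$, the bordered Pfaffians determine the components on the remaining line. This proves (a).

For (b), take
$$A=\begin{pmatrix}0&P\\-P^T&0\end{pmatrix},\qquad B=\begin{pmatrix}0&-Q^T\\Q&0\end{pmatrix},$$
where $PQ$ and $QP$ are regular nilpotent of sizes $\lceil n/2\rceil$ and $\lfloor n/2\rfloor$. Then $AB$ has two Jordan blocks. Use $u_1w_1$ to join them into one. Use $u_2w_2$, with $u_2$ fixed, to supply the variable row of a companion matrix.

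\smallskip
\emph{The case $\Lambda^3\CC^6$.} Under $SL_3\times SL_3$, write elements of $V$ as $(\alpha,B,C,\alpha')$, where $B,C$ are $3\times 3$ matrices. The module $V$ is symplectic. With suitable sign conventions, its quartic invariant is Freudenthal's
$$q=(\alpha\alpha'-\tr BC)^2+4\alpha\det C+4\alpha'\det B-4\tr(B^\#C^\#),$$
where $\#$ denotes the adjugate.

We have $M=\{(\gamma,\beta)\}=V\otimes\CC^2$. For $c\neq0$, the combinations $\gamma\pm c\beta$ split $M$ into two symplectic summands, each of level $-3$. The vector $\LL$ of such a summand has symbol a nonzero multiple of $q$. By (C3), $\F$ contains all coefficients of the polynomial $q(\gamma+c\beta)$ in $c$.

A generic $\gamma$ is conjugate to $(\tau,0,0,\tau)$. For $\beta=(\alpha,B,C,\alpha')$ we then have
$$\mu=\tau\begin{pmatrix}c_1(\alpha+\alpha')&c_2B\\c_3C&-c_1(\alpha+\alpha')\end{pmatrix}$$
with nonzero constants $c_i$. Up to finitely many choices, we now recover in turn:
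\begin{itemize}
\item $\tau$, from $q(\gamma)$;
\item $\alpha$ and $\alpha'$, from the Euler field and the coefficient of $c$;
\item the eigenvalues of $BC$, from the $\tr\mu^{2j}$;
\item $\det B+\det C$, from the coefficient of $c^3$.
\end{itemize}
These determine a generic $(B,C)$ up to $SL_3\times SL_3$ and finitely many choices, which proves (a).

The formula for $\mu$ shows that $\mathfrak c$ is the affine space of even characteristic polynomials. For (b), take $\tau=1$, $\alpha=\alpha'=0$ and $c_2B=1$, and let $c_3C$ be a companion matrix.
\end{proof}

\subsection{The module $\Lambda^2\CC^n\oplus\CC^n$}
Here $n\ge4$ and $k+h^\vee=1$. Put $r=\lfloor n/2\rfloor$. Let $\HH$ be the Heisenberg algebra generated by the two Euler fields $e,e'$. Let $L^\HH$ be its Sugawara vector, and put $\LL'=\LL-L^\HH$.

\begin{lem}\label{vec}
There is a nonzero singular vector $a$ of highest weight $\omega_r$, homogeneous for weight and charges, which is killed by $\LL'_{-1}$ and by the positive modes of $\HH$.
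\end{lem}
\begin{proof}
Let $\Omega$ be the space of singular highest weight vectors of weight $\omega_r$. We compute its character, with $q$ recording the weight and $s,u$ the two charges. Write $(x)_\infty=\prod_{i\ge0}(1-q^ix)$ and $(q)_m=\prod_{i=1}^m(1-q^i)$. On the torus of $SL_n$, define
$$\langle f,g\rangle=\frac{(q)_\infty^{n-1}}{n!}\,\mathrm{CT}\Big(f(x)g(x^{-1})\prod_{i\ne j}(x_i/x_j)_\infty\Big),$$
where CT is the constant term. Then $\langle\,\cdot\,,\ch E_\lambda\rangle$ extracts the coefficient of $\ch V_\lambda$ in an expansion in characters of Weyl modules.

In its class modulo the root lattice, the minuscule weight $\omega_r$ is the unique dominant weight minimizing $h_\lambda$. This has two consequences. First, among the simple modules, only the one with top $E_{\omega_r}$ involves $\ch V_{\omega_r}$ in its character. Second, in the corresponding part of $\Se$, all generalized eigenvectors of $L_0^\Theta$ with eigenvalue $h_{\omega_r}$ are singular. So $\ch\Omega$ counts the composition factors with top $E_{\omega_r}$, and
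$$\ch\Omega=\langle\ch\Se,\ch E_{\omega_r}\rangle.$$

Let $P_m$, $m\in\ZZ_{\ge0}^{n-1}$, be the Macdonald polynomial at $t=0$ with highest weight $\sum m_i\omega_i$. For $1\le i\le n$ put
$$y_i=(q^{1/2}s)^{\lfloor i/2\rfloor}(q^{1/2}u)^{i\bmod2}.$$
Let $\bar y_i$ be obtained from $y_i$ by inverting $s$ and $u$. For a subset $I\subset\{1,\dots,n\}$, put $\delta_i=1_{i\in I}-1_{i+1\in I}$. We use the norm formula, the Pieri rule and the Littlewood identity \cite[VI.9, VI.6 and VI.7, Example 4]{M}:
$$\langle P_m,P_{m'}\rangle=\delta_{m,m'}\prod_i(q)_{m_i},\qquad
\ch E_{\omega_r}\cdot P_m=\sum_{|I|=r}\ \prod_{\delta_i=-1}(1-q^{m_i})\,P_{m+\delta},$$
$$\prod_{i<j}\frac1{(q^{1/2}sx_ix_j)_\infty}\prod_i\frac1{(q^{1/2}ux_i)_\infty}
=\frac1{(y_n)_\infty}\sum_m\ \prod_{i=1}^{n-1}\frac{y_i^{m_i}}{(q)_{m_i}}\,P_m.$$
In the last identity, the exponent of $u$ counts the columns of odd length. This is seen by deriving it from the case $u=0$ with the Pieri rule for one-row partitions.

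The character of $\Se$ is the last expression times its image under inversion of $x,s,u$. Summing over each $m_i$ by Euler's identity gives
\begin{equation}\label{char}
\ch\Omega=\frac{\sum_{|I|=r}\eta_I}{(y_n)_\infty(\bar y_n)_\infty\prod_{i=1}^{n-1}(q^{\lceil i/2\rceil})_\infty},
\qquad \eta_I=\prod_{\substack{i<n\\ \delta_i=1}}y_i\prod_{\substack{i<n\\ \delta_i=-1}}\bar y_i .
\end{equation}

Put $\zeta(I)=\sum_{i\in I}(-1)^{i-1}$. Modulo multiples of the charges of $y_n$, the monomial $\eta_I$ has $u$-charge $\zeta(I)$ and $s$-charge $(r-\zeta(I))/2$. Two sets give the same class only if they have the same $\zeta$. The set $I_0$ of even indices is the only one with $\zeta=-r$. So the part of \eqref{char} with the charges of $\eta_{I_0}$ is
$$\eta_{I_0}\big(1+2q+O(q^2)\big).$$

Let $a$ span the lowest weight space of this part of $\Omega$. It is killed by the positive modes of $\HH$. The next weight space has dimension two, so it is spanned by $e_{(-1)}a$ and $e'_{(-1)}a$. The vector $\LL'_{-1}a$ lies in this space. It is killed by $e_{(1)}$ and $e'_{(1)}$, because $\LL'$ commutes with $\HH$. Hence it is zero.
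\end{proof}

\begin{prop}\label{wedge1}
The Howe property fails for $(sl_n,\Lambda^2\CC^n\oplus\CC^n)$, $n\ge4$.
\end{prop}
\begin{proof}
The subalgebra $\widetilde\D=\ker\LL'_{-1}$ contains $\Theta$, $\HH$ and $a$. By Lemma \ref{ker}, its part of charge $(0,0)$ is $\HH\otimes\D$. The automorphism $\gamma\mapsto\beta$, $\beta\mapsto-\gamma$ preserves $\LL'$. It sends $a$ to a vector $a^*\in\widetilde\D$ of opposite charges.

Generic stabilizers in $M$ are finite, by the description of the pairs $(A,B)$ in Proposition \ref{critcases}. So $\mu$ is dominant and $\CC[\J\G^*]\subset\CC[\J M]$. Let $E\cong\Lambda^r\CC^n$ be the $\G$-module generated by $a$. We claim that two vectors of $E$ have symbols which are linearly independent over $\CC[\J\G^*]$.

If not, the symbols define a $\J G$-equivariant rational map $\J\G^*\dashrightarrow\mathbb P(E^*)$. Its domain meets $\J\mathfrak t^*$, where $\mathfrak t$ is the Cartan subalgebra. There it takes values in the finite set of torus-fixed points, so it is constant. Its value is then fixed by the Weyl group. But the Weyl group fixes no weight of $E$. This proves the claim.

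Let $p(w)$ be the coefficient of $q^w$ in $(q)_\infty^{-(n^2+1)}$. By the claim, the $\HH\otimes\Theta$-module generated by $a$ has dimension at least $2p(w)$ in weight $\mathrm{wt}(a)+w$. The map $x\mapsto\ :a^*x:$ sends this module into $\HH\otimes\D$. It is injective because $\gr\Se$ is a domain.

If $\D=\Theta$, we obtain $2p(w)\le p(w+c)$ for all $w$, with $c=2\,\mathrm{wt}(a)$. This is impossible, since $p$ grows subexponentially.
\end{proof}

\subsection{The module $\Lambda^2\CC^n$}
\begin{prop}\label{wedge}
The Howe property holds for $(sl_n,\Lambda^2\CC^n)$, $n\ge4$.
\end{prop}

Here $k+h^\vee=2$. We will show that $\D$ has no singular vectors other than the vacuum. To do so we map it, by Drinfeld--Sokolov reduction, to a simple $\W$-algebra. We identify $\G^*$ with $\G$ by the trace form. After dualizing, $V$ is the space of skew forms $A$, and $\mu(A,B)$ is the traceless part of $BA$.

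\smallskip
\emph{Localization.} Put $r=\lfloor n/2\rfloor$. Let $\gp=\mathfrak l\oplus\gu$ be the block upper triangular subalgebra with $r$ blocks of size $2$, followed by one of size $1$ if $n$ is odd. Let $\ga$ be the center of $\mathfrak l$, and $U=\exp\gu$.

Let $V^\circ$ be the open set where the leading principal Pfaffians $p_1,\dots,p_r$ are nonzero. Then $V^\circ\cong U\times Z$. Here $Z$ is the torus of block diagonal forms, with coordinates $z_j=p_j/p_{j-1}$ and $p_0=1$. For $j<r$, the function $w_j=z_{j+1}/z_j$ has weight $-\sigma_j$, where
$$\sigma_j=\epsilon_{2j-1}+\epsilon_{2j}-\epsilon_{2j+1}-\epsilon_{2j+2}.$$

Let $\Se^\circ$ be the localization of $\Se$ to $V^\circ$ \cite{MSV}. We grade it by \emph{degree}, with $\deg\gamma=0$ and $\deg\beta=1$. The functions on $U$ and the currents $\theta^u$, $u\in\gu$, generate the chiral differential operators on $U$. These form a $\beta\gamma$-system $\B$, as in the Wakimoto construction \cite{F}. Its annihilation operators act locally nilpotently on $\Se^\circ$, so
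$$\Se^\circ=\B\otimes\Pi,\qquad \Pi=\Com(\B,\Se^\circ),\qquad \gr\Pi=\CC[\J T^*Z].$$
The algebra $\RR=\B^{\gu[t]}$ is freely generated by the currents $R^u$ of the opposite action of $U$. We normalize them to agree with $\theta^u$ at the identity.

For $h\in\ga$, let $\theta^h_\B\in\B$ be the quadratic current of the adjoint action, and put $\bar h=\theta^h-\theta_\B^h$. The first order poles of $\bar h$ with the generators of $\B$ cancel. There is no second order pole with $\theta^u$, because no function on $U$ has the weight of a root of $\gu$. Hence $\bar h\in\Pi$. The current $\theta^h_\B$ has level $-n$, so the $\bar h$ generate a Heisenberg algebra $\pi$ with form $2\tr(hh')$.

The Euler field $e$ also lies in $\Pi$. The fields $\bar h$, $e$ and $\partial\log z_j$ span a nondegenerate Heisenberg system of rank $2r$. Write the algebra it generates as $\pi\otimes\pi'$. Comparing symbols, $\Pi$ is the sum of the Fock modules generated by the monomials $z^\nu$:
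$$\Pi=\bigoplus_{\nu\in\ZZ^r}\pi_\nu\otimes\pi'_\nu.$$
For $\nu\ne0$ the module $\pi'_\nu$ has nonzero highest weight, since $\partial\log z^\nu\notin\pi$. We write $x_\nu$ for the components of $x\in\Pi$.

\smallskip
\emph{Reduction.} Let $f=\sum_iE_{i+2,i}$, and let $\chi=\tr(f\,\cdot\,)$, a character of $\gu$. The block grading is a good even grading for $f$. For a module $N$, let $H(N)$ be the degree zero cohomology of the BRST complex for the currents $\theta^u-\chi(u)$, $u\in\gu$. Since $\chi$ is supported on roots of height $2$, the complex is graded by $\Delta=L_0-\frac12\rho$. Here $\rho\in\mathfrak t$ acts on each root vector by its height.

Choose a graded slice $\Sigma\subset f+\gp$. Then $U\times\Sigma\cong f+\gp$, and $G\times\Sigma\to\G$ is smooth. All heights in $\gp$ are at least $-1$, so the coordinates on $\Sigma$ have $\Delta\ge\frac12$. We use the following standard result \cite{KW}, \cite[Section 4]{A}. For the Li filtration in which $E_\lambda$ has degree $0$, the BRST spectral sequence of a Weyl module converges, and
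\begin{equation}\label{DS}
\gr H(V_\lambda)=\CC[\J\Sigma]\otimes E_\lambda .
\end{equation}

The BRST cohomology of $\B$ is $\CC$, and the class of $R^u$ is $\chi(u)$. Indeed, regard $\chi$ as an additive function on $U$. The exponential of its zero mode shifts both $\theta^u$ and $R^u$ by $\chi(u)$, and so reduces both assertions to the case $\chi=0$. In that case the cohomology is $\CC$ because $U$ acts simply transitively on itself, and $R^u$ is exact because it has positive degree. Thus $H(\Se^\circ)=\Pi$. Taking classes gives a homomorphism $\Phi:\RR\otimes\Pi\to\Pi$.

The cohomology of the associated graded complex of $\Se^\circ$ is $\CC[\J T^*Z]$, concentrated in degree zero. Here $T^*Z$ is identified with $\mu^{-1}(\Sigma)\cap T^*V^\circ$. Consequently, if the symbol of a cocycle has nonzero classical class, that class is the symbol of the corresponding element of $\Pi$.

We may also identify $T^*Z$ with the set of $(A,B)$ such that $A\in Z$ and $\mu\in f+\gp$. Multiplying $2\times2$ blocks shows that on this set
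\begin{equation}\label{lax}
\mu=f+a+\sum_{j<r}w_j\,1_{j,j+1},\qquad a\in\ga .
\end{equation}
Here $1_{j,j+1}$ is the identity matrix in block $(j,j+1)$, and $\sigma(\bar h)=\tr(ha)$.

\begin{lem}\label{toda}
The operator $T=\Phi(\LL)_{(0)}$ on $\Pi$ has the form
$$T=L^{\pi'}_{-1}+\sum_{j<r}c_j(w_j)_{(0)},\qquad c_j\ne0.$$
\end{lem}
\begin{proof}
The vector $\LL$ lies in $\RR\otimes\Pi$. It is $\mathfrak l$-invariant, of degree $2$ and charge $0$. The algebra $[\mathfrak l,\mathfrak l]=sl_2^{\,r}$ acts trivially on $\Pi$. Its invariants in $\RR$ of degree at most $2$ are spanned by $1$ and the determinants of the $2\times2$ blocks $R_{ij}$. Comparing weights,
$$\LL=\LL^0+\sum_{i<j\le r}c_{ij}\det(R_{ij})\,z_j/z_i,\qquad \LL^0\in\pi\otimes\pi'.$$
Hence $\Phi(\LL)=\LL^0+\sum c_jw_j$. By \eqref{lax}, its symbol is
$$-\tfrac14\tr\mu^2=-\tfrac14\tr a^2-\sum_j w_j.$$
So $c_j\ne0$, and $\LL^0$ has the same symbol as $-L^\pi$.

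Consider the derivation $\delta=\LL^0_{(0)}-(\partial-L^\pi_{-1})$ of $\Pi$. We have $\theta^h_{(m)}\LL=0$ for $m\ge0$, and $\LL_{(0)}e=\partial e$. Taking components with $\nu=0$ shows that $\delta$ kills $\bar h$ and $e$.

By the equality of symbols, $\delta z^\nu=\ :j_\nu z^\nu:$, where $j_\nu$ is a combination of the $\partial\log z_i$. This vector is killed by $\bar h_{(1)}$ and $e_{(1)}$, which forces $j_\nu=0$. The fields $\bar h$, $e$ and $z^\nu$ generate $\Pi$, so $\delta=0$. Finally, $\partial-L^\pi_{-1}=L^{\pi'}_{-1}$.
\end{proof}

The operator $\LL_{(0)}$ kills $\D$. So for any module $N$ mapping to $\D$, the image of $H(N)$ in $\Pi$ lies in $\ker T$.

\begin{lem}\label{W}
The vertex algebra $\ker T$ is simple, and $H(V^k(\G))\to\ker T$ is surjective.
\end{lem}
\begin{proof}
The operator $L^{\pi'}_{-1}$ is injective on $\pi'_\nu$ for $\nu\ne0$, and its kernel on $\pi'$ is $\CC$. Choose a linear function $\ell$ on $\ZZ^r$ which takes the value $1$ on the exponent of every $w_j$. If $Tx=0$, the part of $x$ on which $\ell$ is smallest is killed by $L_{-1}^{\pi'}$, so it lies in $\pi$. Hence $x\mapsto x_0$ is an injective homomorphism $\ker T\to\pi$, and all other components of $x$ have $\ell>0$.

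Write $w_j(z)=Y_j(z)\otimes Y'_j(z)$, according to the decomposition $\pi\otimes\pi'$. The $w_j$-component of the equation $Tx=0$ says that $(w_j)_{(0)}x_0$ lies in the image of $L^{\pi'}_{-1}$. Project the second tensor factor onto its highest weight line. This gives
$$\mathrm{Res}_z\,Y_j(z)x_0=0.$$
For the form on $\pi$, the weights $\sigma_j$ have Gram matrix $\frac12(\sigma_i,\sigma_j)$, which is the Cartan matrix of $sl_r$. So the $Y_j$ are the vertex operators of a set of simple roots in the lattice vertex algebra $V_Q$ of $sl_r$. A vector of weight zero killed by their residues is $sl_r$-invariant. Therefore
$$x_0\in\W:=V_Q^{sl_r}\otimes\pi'',$$
where $\pi''$ is a Heisenberg algebra of rank $n-2r$.

The algebra $V_Q^{sl_r}$ is simple and is freely generated by fields of weights $2,\dots,r$ \cite{FKRW}. Thus $\W$ is simple. It has the same character as $\CC[\J(\ga/S_r)]$, where $S_r$ permutes the blocks of size $2$.

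By \eqref{DS}, each homogeneous $U$-invariant polynomial on $f+\gp$ is the symbol of an element of $H(V^k(\G))$. By \eqref{lax}, the image of this element in $\pi/F^1\pi=\CC[\ga]$ is the restriction of the polynomial to $f+\ga$. The invariant polynomials include the $\tr X^j$. For odd $n$ they also include $\sum_iX_{2i,2i}$. Their restrictions generate $\CC[\ga]^{S_r}$.

Since $\J\ga\to\J(\ga/S_r)$ is dominant, the image of $H(V^k(\G))$ in $\W$ has character at least that of $\W$. So this image equals $\W$, and $\ker T\cong\W$.
\end{proof}

\begin{lem}\label{nosing}
Every singular vector of $\D$ is a multiple of the vacuum.
\end{lem}
\begin{proof}
Let $E\cong E_\lambda$ be a $\G$-module of singular vectors in $\D$. By Lemma \ref{ker} it has weight $h_\lambda$, so we may assume that $\lambda\ne0$. It defines maps $V_\lambda\to\D$ and $H(V_\lambda)\to\ker T$.

We first show that the second map is nonzero. The space of symbols $\sigma(E)$ is stable under $\J G$. The map $G\times T^*Z\to M$ is smooth, by base change from $G\times\Sigma\to\G$. It is therefore dominant on arcs. Hence some $u\in E$ has a symbol whose restriction to $\J T^*Z$ is nonzero. By \eqref{DS}, $1\otimes u$ is the symbol of a class in $H(V_\lambda)$. The image of this class in $\Pi$ has that restriction as its symbol, so it is nonzero.

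The image of $H(V_\lambda)$ is a module over $H(V^k(\G))$. By Lemma \ref{W}, it is all of $\ker T$. In particular it contains $1$, which has $\Delta=0$. On the other hand, \eqref{DS} shows that every eigenvalue of $\Delta$ on $H(V_\lambda)$ is at least
$$h_\lambda-\tfrac12(\lambda,\rho)=\tfrac14(\lambda,\lambda)>0.$$
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{wedge}]
The even part of $\Se$ has a nondegenerate invariant bilinear form, for which $\theta^u_{(m)}$ is adjoint to $-\theta^u_{(-m)}$. The radical of its restriction to $\Theta$ is a graded submodule which does not contain $1$. By Lemma \ref{nosing}, this radical is zero. Hence
$$\D=\Theta\oplus(\D\cap\Theta^\perp)$$
as a $\Theta$-module. If the second summand were nonzero, its lowest weight space would consist of singular vectors, contradicting Lemma \ref{nosing}.
\end{proof}

This completes the proof of Theorem \ref{main2}.

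\end{document}
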